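\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Acyclic $6$-Colorings of Locally Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a graph embedded with sufficiently large edge-width in an orientable surface, or in any surface of even Euler genus, has a proper $6$-coloring in which no cycle is $2$-colored. The previous bound was seven.
\end{abstract}

\section{Introduction}\label{sec:intro}

In 1973 Gr\"unbaum asked how many colors a planar graph needs if any two color classes must induce a forest \cite{gr}. A proper coloring with this property is called {\it acyclic}. He showed that nine colors suffice and conjectured that five do, and Borodin proved the conjecture in 1979 \cite{bo}. Albertson and Berman took the question to other surfaces \cite{ab}, where the answer grows with the genus: Alon, Mohar and Sanders showed that it is of order $g^{4/7}$, up to a logarithmic factor \cite{ams}. One expects better behavior from a {\it locally planar} graph, one whose {\it edge-width} (the length of a shortest non-contractible cycle) is large in terms of the surface. Thomassen proved that such graphs are $5$-colorable \cite{th}. In 2005 Mohar proved that they are acyclically $8$-colorable \cite{mo}, and in 2010 Kawarabayashi and Mohar lowered eight to seven \cite{km}. This left open whether a locally planar graph ever needs the seventh color.

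We show that on an orientable surface it never does. Recall that the sphere with $h$ handles and the sphere with $2h$ crosscaps both have {\it Euler genus} $2h$.

\begin{theorem}\label{mainthm}
For every surface $\Sigma$ of even Euler genus there is a constant $w$ such that every graph embedded in $\Sigma$ with edge-width at least $w$ has an acyclic $6$-coloring.
\end{theorem}

To our knowledge the bound of \cite{km} has not been improved before. It is the one quoted by Postle, Smith-Roberge and Vicenzo, who recently obtained the bound nine for the list version \cite{psv}. Since every orientation of an acyclically $k$-colorable graph has oriented chromatic number at most $k2^{k-1}$ \cite{rs}, Theorem \ref{mainthm} also bounds this parameter by $192$ for the same graphs; seven colors give $448$. Our theorem leaves two questions unanswered. Do five colors suffice, as they do in the plane? Do six suffice when the Euler genus is odd? Our argument treats the two sides of a cycle independently, so it does not apply to a surface that must be cut along a one-sided cycle.

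The method comes from the work of Albertson, Alpert, belcastro and Haas on Gr\"unbaum colorings of the torus \cite{aabh}. They cut a region out of the surface and complete it to a plane graph, choosing the completion so that the Four Color Theorem says something useful about the boundary. They then permute colors to fit the region back in. We do the same with Borodin's theorem, and the sixth color allows each completion to omit a boundary vertex. We also borrow two older devices: cutting along a shortest cycle, as in \cite{ab,ams,mo,km}, and using a spare color to permute colors across an annulus, which is familiar from ordinary colorings of locally planar graphs (see \cite{as,mt}).

Section \ref{sec:first} collects three short lemmas. In Section \ref{sec:seam} we find a suitable cycle around each handle. In Section \ref{sec:color} we color the two sides of this cycle and finish the proof.

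\section{First Results}\label{sec:first}

Graphs are finite and simple; when an operation creates parallel edges we keep one of them. The colors are $1,\dots,6$. The only coloring theorem we need is the following.

\begin{theorem}[\cite{bo}]\label{borodin}
Every planar graph has an acyclic $5$-coloring.
\end{theorem}

As in \cite{aabh}, different completions of a square yield different colorings of its boundary. We use this to replace the inside of a square by a diagonal.

\begin{lemma}\label{square}
Let $xuyv$ be a $4$-cycle that bounds a disk in an embedded graph $G$. Suppose that $x$ and $y$ are not adjacent, and that every path from $u$ to $v$ through the interior of the disk has length at least three. Form $G'$ by replacing the interior of the disk with the edge $xy$. If $G'$ has an acyclic $6$-coloring, then so does $G$.
\end{lemma}

\begin{proof}
Color $G'$. Take the graph drawn in the closed disk and delete $y$. Join $u$ to $v$ if their colors differ, and identify them otherwise. The result $J$ is planar. Color $J$ acyclically with the five colors other than that of $y$. Since $x,u,v$ form a clique in $J$, we can permute these colors to agree with the coloring of $G'$. This gives a proper coloring of $G$.

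A $2$-colored cycle of $G$ must have a vertex inside the disk. So either it lies in the disk and meets the square at most once, or it contains a path through the interior between two vertices of the square. This cycle or path avoids $y$, since the color of $y$ occurs nowhere else in the disk. In the first case it is a cycle of $J$. In the second it is closed to a $2$-colored cycle of $J$, either by an edge of the clique or by the identification of $u$ with $v$. Both are impossible.
\end{proof}

A cycle {\it winds around} an annulus if it lies in the annulus and is not contractible there.

\begin{lemma}\label{annuli}
Let $\Sigma$ have Euler genus $2h>0$ and let $k\geq2$. Every graph embedded in $\Sigma$ with sufficiently large edge-width is a subgraph of a triangulation of edge-width at least six with the following property. There are $h$ disjoint closed annuli whose interiors, when removed, leave a sphere with $2h$ holes, and $k$ disjoint cycles wind around each annulus, two of which form its boundary.
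\end{lemma}

\begin{proof}
Suppose the edge-width is at least $w\geq 6$. Add paths of length at least $w$ until every face is a disk bounded by a cycle. Fill each face of length $\ell$ with $\ell$ concentric $\ell$-cycles, joined to each other and to the boundary by triangulated prisms, and a central vertex. A path across a filled face is no shorter than a path with the same ends along its boundary. So we obtain a triangulation whose edge-width, and hence face-width, is at least $w$.

Robertson and Seymour proved that any fixed graph embedded in $\Sigma$ is a surface minor of every graph embedded in $\Sigma$ with sufficiently large face-width \cite{gm7}; see also \cite[Section 5.9]{mt}. As its Euler genus is even, $\Sigma$ is a sphere with $h$ handles, possibly twisted. Apply their theorem to a graph having $k$ disjoint cycles around each handle.
\end{proof}

A {\it palette} is an injection from $\{1,\dots,5\}$ to $\{1,\dots,6\}$. Each palette {\it misses} one color.

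\begin{lemma}\label{palette}
There is a constant $r$ such that for every palette $\pi$ there are palettes $\pi=\pi_0,\pi_1,\dots,\pi_r$, ending with the identity, for which
\begin{enumerate}
\item[(i)] $\pi_t(i)=\pi_{t+1}(j)$ implies $i=j$, and
\item[(ii)] every color is missed by some $\pi_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing one value of a palette to the missed color respects (i). If we view a palette as a permutation that sends $6$ to the missed color, then these changes are the transpositions $(i\;6)$, which generate $S_6$. So we can walk from $\pi$ to the identity and visit every palette on the way. Repeating the identity gives all these walks the same length.
\end{proof}

\section{Cutting a Handle, I}\label{sec:seam}

A {\it seam} is an induced cycle $C$ with a distinguished edge $zz'$. We write $P$ for the path $C-z-z'$, and order its vertices starting from the neighbor of $z$. A seam is always colored in the same way: $z$ gets color $2$, $z'$ gets color $3$, and $P$ is colored alternately with $1$ and $6$.

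A {\it jumper at} a vertex $a$ of $P$ is a vertex off $C$ that is adjacent to $a$ and to a later vertex of $P$ with the same color as $a$. Jumpers of equal color may form $2$-colored cycles with $P$, so we look for a seam that has few of them at each vertex.

\begin{lemma}\label{seam}
Let $G$ be an embedded graph and let $A$ be an annulus bounded by disjoint cycles $\Phi_1$ and $\Phi_2$ of $G$. Suppose that two disjoint cycles wind around the interior of $A$, and that every cycle winding around $A$ has length at least six. Then, after some replacements as in Lemma \ref{square} in the interior of $A$, there is a seam winding around the interior of $A$ such that at each vertex of $P$ there are at most four jumpers, all on the same side of the seam.
\end{lemma}

\begin{proof}
Put $\Phi=\Phi_1\cup\Phi_2$. Because of the two given cycles, no vertex in the interior of $A$ has neighbors in both $\Phi_1$ and $\Phi_2$.

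Let $C=zv_1\cdots v_nz'$ be a shortest cycle winding around the interior of $A$. It is induced. Suppose a vertex $u$ off $C\cup\Phi$ has two neighbors on $C$. The two arcs of $C$ between them form two cycles with $u$, exactly one of which winds around $A$. By the choice of $C$, the arc on the other cycle has length at most two. In particular,
\begin{equation}\label{close}
\text{if $u\notin C\cup\Phi$ is adjacent to $v_i$ and $v_j$, then $|i-j|\leq2$.}
\end{equation}
If $u$ is adjacent to $v_{i-1}$ and $v_{i+1}$, then the square $v_{i-1}v_iv_{i+1}u$ bounds a disk in the interior of $A$, on the same side of $C$ as $u$. For fixed $i$, the disks on one side are nested.

For $1<i<n$, an {\it obstacle for $i$} is a neighbor of $v_{i-1}$ off $C$ that lies in $\Phi$ or is adjacent to $v_{i+1}$. We first arrange that for each $i$ all obstacles lie on one side of $C$.

Treat the indices in decreasing order, and suppose $i$ has obstacles on both sides. By symmetry, assume that $v_{i-1}$ has no neighbor in $\Phi_2$. Among the obstacles on the side of $\Phi_2$, let $u$ be the one whose disk $D$ is largest, and replace $v_i$ by $u$. The new cycle is again shortest, and every obstacle for $i$ is now on the side of $\Phi_1$. The indices already treated are not spoiled. Indeed, a neighbor of $u$ on the side of $\Phi_1$ is either inside $D$ or is the old $v_i$, so it is neither in $\Phi$ nor adjacent to $v_{i+2}$. Hence all obstacles for $i+1$ are on the side of $\Phi_2$. For $j\geq i+2$, no vertex of $D$ is an obstacle for $j$ before or after the change, so these obstacles and their sides are unaffected.

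Now call $i$ {\it thick} if it has at least three obstacles outside $\Phi$. For a thick $i$, let $u_i$ be the one with the largest disk, and call this disk $D_i$. At least two common neighbors of $v_{i-1}$ and $v_{i+1}$ lie inside $D_i$, and every path from $v_i$ to $u_i$ through the interior contains them both. So Lemma \ref{square} applies to $D_i$, with diagonal $v_{i-1}v_{i+1}$.

Choose a maximal set $I$ of thick indices, no two consecutive. For distinct $i,j\in I$, the vertex $u_j$ has a neighbor on $C$ outside $D_i$, and $u_j\neq u_i$ by (\ref{close}). Hence these disks have disjoint interiors. Make the replacement in each of them, and reroute $C$ along the new diagonals. This gives a seam $C'$, whose path $P'$ omits exactly the $v_i$ with $i\in I$. No surviving vertex off $C$ changes sides.

Let $a$ be a vertex of $P'$. Its neighbors in $\Phi$ all lie on one cycle $\Phi_s$. If there are any, the edges from $a$ to them cut the annulus between $C'$ and $\Phi_s$ into disks, only one of which meets $C'-a$. At most two of these neighbors lie on that disk. So there are at most two jumpers at $a$ in $\Phi$, and they are on the same side.

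Suppose there is also a jumper at $a$ outside $\Phi$. It is not an omitted vertex, since the neighbors of such a vertex on $C'$ are consecutive. By (\ref{close}), we have $a=v_{i-1}$ for some $i$ such that $v_{i-1},v_i,v_{i+1}$ all lie on $P'$, and every such jumper is adjacent to $v_{i+1}$. By the maximality of $I$, the index $i$ is not thick, so there are at most two such jumpers. Finally, all jumpers at $a$ are obstacles for $i$, so they lie on one side.
\end{proof}

\section{Cutting a Handle, II}\label{sec:color}

\subsection{One side of a seam.}

Let $H$ be a plane graph in which a seam $C$ bounds a face. For $\alpha\in\{1,6\}$, an {\it $\alpha$-terminal} is a vertex of $H-P$ that is $z$ or $z'$, or has at least two neighbors on $P$, or has a neighbor on $P$ of color $\alpha$. A proper $6$-coloring of $H$ that extends the coloring of the seam is {\it tame} if
\begin{enumerate}
\item[(T1)] it is acyclic on $H-P$;
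\item[(T2)] for $\alpha\in\{1,6\}$ and $i\in\{2,3,4,5\}$, no path in $H-P$ colored with $\alpha$ and $i$ joins two distinct $\alpha$-terminals;
\item[(T3)] the vertices of $H-P$ colored $1$ or $6$ form an independent set, and each has at most one neighbor on $P$;
\item[(T4)] the jumpers at any one vertex have distinct colors.
\end{enumerate}

The second half of the next lemma will let us color all the handles compatibly. We call the graph $H^*$ that it provides a {\it cap}.

\begin{lemma}\label{side}
If $H$ has at most four jumpers at each vertex of $P$, then $H$ has a tame coloring. Moreover, let $K$ be a $2$-connected subgraph of $H-C$ containing a cycle $\Omega$ that bounds a face of $H$. Then there is a plane graph $H^*$ containing $K$, in which $\Omega$ bounds a face, with the following property. For every acyclic $5$-coloring $\varphi$ of $H^*$ there are a palette $\pi$ and a tame coloring of $H$ that equals $\pi\circ\varphi$ on $K$.
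\end{lemma}

\begin{proof}
We use induction on the number of vertices. Suppose first that no vertex has two jumpers. Contract $P$ to a vertex $s$, and take any acyclic $5$-coloring of the resulting plane graph. Since $szz'$ is a triangle, we may name the colors so that $s,z,z'$ get $1,2,3$ and color $6$ is unused. Restore $P$ with its own colors. No neighbor of $P$ off $P$ has color $1$ or $6$, so the coloring is proper, and (T1), (T3) and (T4) are clear. Every terminal is adjacent to $s$, so a path violating (T2) with $\alpha=1$ would form a $2$-colored cycle with $s$. For $\alpha=6$ there is nothing to check. The contracted graph serves as $H^*$.

Otherwise, let $a$ be the last vertex of $P$ with at least two jumpers. Let $\alpha$ be its color and let $\beta$ be the other color of $P$. List the edges at $a$ in rotational order, beginning with the edge to the successor of $a$ and ending with the other edge of $C$. Let $e$ and $m$ be the first and second jumpers in this list. Choose a later neighbor $b$ of $m$ on $P$ with color $\alpha$. The path $amb$ and the subpath of $P$ from $a$ to $b$ form a cycle. Let $D$ be the closed side of this cycle that does not contain the face bounded by $C$. Then $e$ is inside $D$, and the jumpers at $a$ other than $e$ and $m$ are outside $D$.

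Let $H_1$ be obtained from $H$ by deleting the vertices inside $D$, and let $H_2$ be the graph drawn in $D$. Their only common vertex off $P$ is $m$. By induction $H_1$ has a tame coloring, and by (T3) its jumpers have colors in $\{2,3,4,5\}$.

Complete $H_2$ as follows. Delete $a$, draw the edge $em$ along the route $eam$, and contract the rest of the subpath from $a$ to $b$ to a vertex $s$. The result $H_2^*$ is a plane graph in which $sem$ is a triangle. Take any acyclic $5$-coloring of $H_2^*$. Name its colors so that $\alpha$ is unused, $s$ gets $\beta$, $m$ gets the color it has in $H_1$, and $e$ gets a color in $\{2,3,4,5\}$ that no other jumper at $a$ has. This is possible because there are at most three other jumpers. Give the vertices inside $D$ these colors.

No vertex inside $D$ has color $\alpha$, and one of color $\beta$ has no neighbor on $P$ except possibly $a$. So the coloring of $H$ is proper. Conditions (T1) and (T3) follow because $m$ separates the two parts of $H-P$ and has neither color $1$ nor color $6$.

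For (T2), note that $m$ is a terminal of both kinds in both parts, so a shortest offending path lies in $H_1$ or in $H_2$. It cannot lie in $H_1$. In $H_2-P$ the color $\alpha$ does not occur, and every $\beta$-terminal there is adjacent to $s$ in $H_2^*$. So it cannot lie in $H_2$ either.

Condition (T4) holds at $a$ by the choice of the color of $e$. It holds at earlier vertices because their jumpers are also their jumpers in $H_1$, and at later vertices because they have at most one jumper. Thus the coloring is tame.

Finally, $K-m$ is connected, so $K$ lies in $H_1$ or in $H_2$. In the first case use the cap that induction provides for $H_1$. In the second case use $H_2^*$: its coloring was arbitrary, and its construction does not disturb the face bounded by $\Omega$.
\end{proof}

\subsection{Both sides of a seam.}

\begin{lemma}\label{both}
Let $H$ and $H'$ be plane graphs with tame colorings, whose intersection is their common seam. Suppose that no vertex of $P$ has a jumper in $H$ and a jumper in $H'$. Then the combined coloring of $H\cup H'$ is acyclic.
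\end{lemma}

\begin{proof}
Let $Z$ be a $2$-colored cycle. Suppose $Z$ avoids $P$. By (T1) it lies in neither graph, so it consists of a path from $z$ to $z'$ in each. Either path forms a $2$-colored cycle with the edge $zz'$, contrary to (T1). So $Z$ meets $P$. Its colors are not $1$ and $6$, by (T3) and because $P$ is an induced path.

Hence its colors are some $\alpha\in\{1,6\}$ and $i\in\{2,3,4,5\}$. Each component of $Z-P$ is a path whose ends are $\alpha$-terminals. Such a path can pass between $H$ and $H'$ only at $z$ or $z'$, which are also terminals. By (T2), every component is therefore a single vertex. Let $a$ be the first vertex of $P$ on $Z$. Its two neighbors on $Z$ are jumpers at $a$ of color $i$. They lie in the same graph, contrary to (T4).
\end{proof}

\subsection{The whole surface.}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For the sphere this is Theorem \ref{borodin}, so let $\Sigma$ have Euler genus $2h>0$. Take $r$ from Lemma \ref{palette} and apply Lemma \ref{annuli} with $k=4r+8$. It suffices to color the resulting triangulation.

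In each of the $h$ annuli, the four middle cycles span a smaller annulus $A$. Apply Lemma \ref{seam} to each $A$, and call the resulting graph $G$. By Lemma \ref{square} it suffices to color $G$. Let $R$ be the part of $G$ drawn outside the interiors of the smaller annuli.

Consider one side of one seam $C$. Let $\Phi$ and $\Omega$ be the boundary cycles, on this side, of the smaller and the larger annulus. Let $H$ be the graph drawn between $C$ and $\Omega$, and let $K$ be the graph drawn between $\Phi$ and $\Omega$. Then $K$ is a triangulated annulus, so it is $2$-connected, and $\Omega$ is at distance at least $2r+2$ from $\Phi$ in $R$. Lemma \ref{side} provides a cap $H^*$.

Remove the interiors of the larger annuli from $\Sigma$, and paste the $2h$ caps into the holes along the cycles $\Omega$. This produces a planar graph containing $R$. Fix an acyclic $5$-coloring $\varphi$ of it. For each side of each seam, Lemma \ref{side} gives a palette $\pi$ and a tame coloring $\psi$ of $H$ with $\psi=\pi\circ\varphi$ on $K$. Lemma \ref{palette} then gives palettes $\pi_0,\dots,\pi_r$ for this side.

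We now define a coloring $c$ of $G$. In the smaller annuli, let $c=\psi$. If $v$ is at distance $2t$ or $2t+1$ in $R$ from one of the cycles $\Phi$, where $0\leq t\leq r$, let $c(v)=\pi_t(\varphi(v))$, using the palettes of that side. On the rest of $R$, let $c=\varphi$. The first two rules agree on $\Phi$.

Two vertices at distance at most two in $R$ use equal or consecutive palettes. So by Lemma \ref{palette}(i), if they have the same color under $c$, then they have the same color under $\varphi$. It follows that $c$ is proper and acyclic on $R$. All other edges lie in the smaller annuli, so $c$ is proper on $G$.

Suppose $Z$ is a $2$-colored cycle. It is not contained in $R$, so it meets one of the smaller annuli $A$. If $Z$ reached the cycle $\Omega$ on either side of $A$, then on that side it would contain, for every $t\leq r$, an edge whose ends are at distances $2t$ and $2t+1$ from $\Phi$. No $\pi_t$ could then miss either color of $Z$, contrary to Lemma \ref{palette}(ii). Hence $Z$ lies in the union of the two graphs $H$ at the seam of $A$.

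Take three consecutive vertices of $Z$. If the path they form lies in one of the two graphs $K$, then its ends have the same color under $\varphi$, and so under $\psi$. Otherwise it has an edge in $A$, and all three vertices are in $A$ or adjacent to $A$, where $c=\psi$. Again its ends have the same color under $\psi$. Thus $Z$ is $2$-colored by $\psi$, which contradicts Lemma \ref{both}.
\end{proof}

\end{document}
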